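\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{$\vee$-systems, rigid local systems and abelian integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\vee$-connection of the classical system $A_n(c)$ is solved by Pochhammer integrals, and its monodromy is essentially the Gassner representation. We prove, without using any classification, that a similar picture holds for every irreducible regular $\vee$-system of rank at least three, and in particular for every real one. The connection is cohomologically rigid for generic values of its parameter. The traces of its monodromy are Laurent polynomials with algebraic integer coefficients in the exponentials of the parameter. Whenever the local exponents are rational, the semisimplified monodromy comes from a family of abelian varieties. The same holds for the Dunkl systems of Couwenberg, Heckman and Looijenga.
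\end{abstract}

\maketitle

\section{Introduction}

The hypergeometric equation of Gauss has three properties which a general Fuchsian equation lacks. Its monodromy is determined by the local exponents. The monodromy matrices can be written as Laurent polynomials in the exponentials of these exponents. For rational exponents the solutions are periods of algebraic curves. The same is true of the Jordan--Pochhammer system in several variables, and this underlies the work of Deligne and Mostow \cite{DM}. Our aim is to show that these three properties follow from the $\vee$-conditions alone, as soon as the rank is at least three.

The $\vee$-systems were introduced by Veselov \cite{V} to describe the logarithmic solutions of the WDVV equations. Let $V$ be a complex vector space of dimension $n$ and let $\A\subset V^*$ be a finite set of pairwise non-collinear covectors such that the form $G=\sum_{\a\in\A}\a\otimes\a$ is non-degenerate. Write $\a^\vee\in V$ for the vector $G$-dual to $\a$, and $\Sigma$ for the complement of the hyperplanes $H_\a=\ker\a$. Then $\A$ is a {\it $\vee$-system} if the {\it $\vee$-connection}
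\begin{equation}\label{conn}
\nabla^\kappa=d-\kappa\theta,\qquad \theta=\sum_{\a\in\A}A_\a\frac{d\a}{\a},\qquad A_\a=\a^\vee\otimes\a,
\end{equation}
on $\Sigma\times V$ is flat for all $\kappa\in\C$. We denote its monodromy by
$$\rho_\kappa:\pi_1(\Sigma)\to GL(V)$$
and call the numbers $a_\a=\a(\a^\vee)$ the {\it weights}.

Feigin and Veselov \cite{FV} interpreted the $\vee$-systems as representations of holonomy Lie algebras. They observed that for the series $A_n(c)$ the connection (\ref{conn}) is the Jordan--Pochhammer system, so that $\rho_\kappa$ is closely related to the Gassner representation. They also suggested that the theory of homological representations of braid groups should extend in this way to a larger class of arrangements. For Coxeter systems $\rho_\kappa$ comes from the reflection representation of the Hecke algebra (see \cite{CHL}).

These descriptions use an explicit model, and for a general $\vee$-system no model is known. Indeed, the classification is open even over the reals. The recent advances are due to de Borbon, Panov and Veselov \cite{dBPV}, who proved that real $\vee$-arrangements are simplicial, and to de Borbon and Veselov \cite{dBV}, who proved that in each rank $n\ge3$ the irreducible ones are infinitesimally rigid and finite in number.

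We work with {\it regular} systems, for which the weights have non-zero sum on every irreducible flat. All real $\vee$-systems are regular. The proofs apply equally to the {\it Dunkl systems} of Couwenberg, Heckman and Looijenga \cite{CHL}, where $G$ is replaced by a Hermitian form. These include the complex reflection arrangements and their restrictions. Let $\A$ be an irreducible regular system of either kind, of rank $n\geq 3$.

Our first result is that $\rho_\kappa$ is cohomologically rigid for all $\kappa$ outside a discrete set (Theorem \ref{rigid}). From this we deduce that for every loop $\gamma$
$$
\tr\rho_\kappa(\gamma)=\sum_\lambda c_\lambda(\gamma)\,e^{2\pi i\kappa\lambda}.
$$
Here the sum is finite, the $\lambda$ are rational combinations of the weights, and the $c_\lambda(\gamma)$ are algebraic integers. For rational weights the whole family $\rho_\kappa$ is obtained, up to semisimplification, from a single representation
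$$\pi_1(\Sigma)\to GL_n(\mathcal O[q,q^{-1}]),$$
where $\mathcal O$ is the ring of integers of a number field (Theorem \ref{laurent}).

The main result is Theorem \ref{main}: {\it if all the exponents $\kappa a_\a$ are rational, then the semisimplification of $\rho_\kappa$ is a direct summand of the first cohomology of an abelian scheme over $\Sigma$.} In particular, when $\rho_\kappa$ is irreducible the $\vee$-parallel vector fields are given by abelian integrals. The rationality condition is necessary, since local systems of geometric origin have quasi-unipotent local monodromy. The condition $n\ge3$ cannot be dropped either: a general Dunkl connection on $\C^2$ preserves no non-zero Hermitian form \cite{dBP}.

Simpson \cite{S} conjectured that rigid local systems are of geometric origin. This is known on the punctured line (Katz \cite{Katz}), in rank two (Corlette and Simpson \cite{CS}), and for integral local systems of rank three on projective varieties (Langer and Simpson \cite{LS}). Theorem \ref{main} confirms it for the $\vee$-connections and Dunkl connections in every rank $n\geq 3$. As in \cite{CS,LS}, the route is through integrality and variations of Hodge structure of weight one. The new points are the rigidity and the bound on the Hodge level (Theorem \ref{level}). Each of them rests on an incidence theorem for complex configurations, due respectively to Hirzebruch and to Kelly.

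We do not prove the conjecture of \cite{FV} that the arrangements of $\vee$-systems are free, and we do not treat non-regular complex systems.

\section{$\vee$-systems and Dunkl systems}

Let $V$ carry a non-degenerate form, either symmetric bilinear or Hermitian. Let $\A\subset V^*$ be a finite spanning set of pairwise non-collinear covectors. Suppose that for each $\a\in\A$ we are given a vector $\a^\vee$ orthogonal to $H_\a$ with $a_\a=\a(\a^\vee)\ne0$, and define $A_\a$ and $\theta$ by (\ref{conn}).

A {\it flat} $L$ is an intersection of some of the $H_\a$. Put
$$
\A_L=\{\a\in\A:\a|_L=0\},\qquad A_L=\sum_{\a\in\A_L}A_\a,\qquad a_L=\frac{1}{\operatorname{codim}L}\sum_{\a\in\A_L}a_\a .
$$
The flat is {\it irreducible} if $\A_L$ cannot be split into two non-empty parts with independent spans. We call $\A$ irreducible if the flat $\{0\}$ is. The letter $P$ always denotes a flat of codimension two. It is {\it double} if $|\A_P|=2$ and {\it multiple} otherwise.

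By Kohno \cite{Kohno}, the connection (\ref{conn}) is flat if and only if the holonomy relations
\begin{equation}\label{hol}
[A_\a,A_P]=0,\qquad \a\in\A_P,
\end{equation}
hold. In that case we call $\A$ a {\it Dunkl system}. It is {\it regular} if $a_L\neq0$ for all irreducible flats $L$. For an irreducible regular system we rescale the $\a^\vee$ so that $a_{\{0\}}=1$. For a $\vee$-system this holds automatically.

The following facts are close to those in \cite{CHL,FV2}. We include the proofs because the form need not be definite.

\begin{lem}\label{basic}
Let $\A$ be an irreducible regular Dunkl system.

(i) If $L$ is irreducible, then $V=L\oplus L^\perp$ and $A_L$ is $a_L$ times the projection onto $L^\perp$. In particular $\sum A_\a=Id$. If $\A_P=\{\a,\b\}$, then $\a^\vee\perp\b^\vee$.

(ii) The vectors $\a^\vee$ cannot be split into two non-empty mutually orthogonal sets, and the $A_\a$ generate the algebra $\End V$.

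(iii) For irreducible $L$ the set $\A_L$ is an irreducible regular Dunkl system on $L^\perp\cong V/L$ (the localisation). For $\a\in\A$ the operators $A_P|_{H_\a}$, $P\subset H_\a$, define an irreducible regular Dunkl system on $H_\a$ (the restriction).
\end{lem}

\begin{proof}
(i) Summing (\ref{hol}) shows that for any flat $L$ the operator $A_L$ commutes with all $A_\a$, $\a\in\A_L$. So these $\a$ are eigencovectors of $A_L$. If $L$ is irreducible they have a common eigenvalue, and taking the trace shows that it is $a_L$. Since $a_L\ne0$ and the image of $A_L$ lies in $L^\perp$, the first claim follows. The last claim follows from $[A_\a,A_\b]=0$.

(ii) The spans of two such sets would generate $V$ and have zero intersection, contrary to irreducibility. If $W$ is an invariant subspace, then for each $\a$ either $\a^\vee\in W$ or $W\subset H_\a$. The normals of these two kinds are mutually orthogonal, so $W=V$ or $W=0$. Now apply Burnside's theorem.

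(iii) Only the restriction needs proof. By (i), $A_P|_{H_\a}$ is a non-zero multiple of the orthogonal projection onto $P^\perp\cap H_\a$. For a flat $L\subset H_\a$ we have
$$\sum_{L\subset P\subset H_\a}A_P|_{H_\a}=A_L|_{H_\a}.$$
This gives the holonomy relations. It also gives regularity, since by (i), applied to the irreducible components of $L$, the operator $A_L$ is invertible on $V/L$.

Suppose that the restriction is reducible. Then $H_\a=W_1\oplus W_2$ orthogonally, and for every $\b\ne\a$ we have $\b^\vee=c_\b\a^\vee+w_\b$ with $0\ne w_\b\in W_1\cup W_2$. If $w_\b\in W_1$ and $w_{\b'}\in W_2$, then the plane spanned by $\b^\vee$ and $\b'^\vee$ contains no third normal. So these two vectors are orthogonal, which means that $c_\b c_{\b'}=0$. Hence $c_\b=0$ throughout one of the two classes. That class is orthogonal to all other normals, contradicting (ii).
\end{proof}

From now on $\A$ is irreducible and regular. The group $\pi=\pi_1(\Sigma)$ is generated by meridians $\gamma_\a$ around the hyperplanes. For an irreducible flat $L$ let $\gamma_L$ be a loop around the exceptional divisor of the blow-up along $L$. The loop $\gamma_{\{0\}}$ is central and acts as the scalar $e^{2\pi i\kappa}$. Blowing up the irreducible flats gives a normal crossing compactification $Y$ of $U=\PP(\Sigma)$ \cite{DCP}, and $\Sigma\cong U\times\C^*$.

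We say that $\kappa$ is {\it non-resonant} if $\kappa a_L\notin\Z$ for all irreducible $L$. The standard local theory of logarithmic connections then gives the following (cf. \cite[Section 2]{CHL}).

\begin{itemize}
\item[(M1)] $\rho_\kappa(\gamma_L)$ is conjugate to $\exp(2\pi i\kappa A_L)$. At a double flat this holds simultaneously for the two commuting meridians.
\item[(M2)] Along the generic part of $H_\a$, the $\gamma_\a$-invariant flat sections form the local system of the restriction to $H_\a$.
\item[(M3)] Near a generic point of a multiple flat $P$, the eigenspace of $\gamma_P$ with eigenvalue $e^{2\pi i\kappa a_P}$ is the local system of the localisation $\A_P$.
\end{itemize}

Since $\rho_\kappa(\gamma_\a)=1+2\pi i\kappa A_\a+O(\kappa^2)$, Lemma \ref{basic}(ii) shows that $\rho_\kappa$ is irreducible for small $\kappa\neq0$. By analyticity it is irreducible for all $\kappa$ outside a discrete set.

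We call $\kappa$ {\it generic} if it is non-resonant and the monodromy is irreducible for $\A$, for all its iterated restrictions, and for the localisations of all these systems at multiple flats. The non-generic values form a closed discrete subset of $\C$.

\section{Rigidity of the $\vee$-connection}

For a representation $\rho$ of $\pi$ put
$$
\mathcal H(\rho)=\ker\Big(H^1(\pi,\End\rho)\to\bigoplus_{\a\in\A}H^1(\langle\gamma_\a\rangle,\End\rho)\Big).
$$
This is the space of first order deformations of $\rho$ which preserve the conjugacy classes of the meridians. Its vanishing implies that $\rho$ is cohomologically rigid in the sense of \cite{EG}.

\begin{thm}\label{rigid}
Let $\A$ be an irreducible regular Dunkl system of rank $n\geq3$. If $\kappa$ is non-resonant and $\rho_\kappa$ is irreducible, then $\mathcal H(\rho_\kappa)=0$.
\end{thm}

The plan is to show that the natural skew form on $\mathcal H(\rho_\kappa)$ is both non-degenerate and zero.

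The local system $\mathcal E=\End\rho_\kappa$ descends to $U$, and
$$H^1(\Sigma,\mathcal E)=H^1(U,\mathcal E)\oplus\C .$$
The trace of a class in $\mathcal H(\rho_\kappa)$ vanishes on all meridians, and hence on the central loop. So $\mathcal H(\rho_\kappa)\subset H^1(U,\mathcal E)$.

The residues of $\mathcal E$ on $Y$ have eigenvalues $0$ and $\pm\kappa a_L$, none of which is a non-zero integer. By \cite{ESV,STV}, the space $H^1(U,\mathcal E)$ therefore consists of the forms
$$
\omega=\sum_{\a\in\A}B_\a\frac{d\a}{\a},\qquad B_\a\in\End V,\quad \sum B_\a=0,\quad \theta\wedge\omega+\omega\wedge\theta=0,
$$
modulo the forms $[\theta,N]$ with constant $N\in\End V$. We call such $\omega$ {\it cocycles}. The last condition is the linearisation of (\ref{hol}):
\begin{equation}\label{lin}
[B_\a,A_P]+[A_\a,B_P]=0\quad(\a\in\A_P),\qquad B_P=\sum_{\b\in\A_P}B_\b .
\end{equation}
The class of $\omega$ lies in $\mathcal H(\rho_\kappa)$ if and only if $B_\a\in[A_\a,\End V]$ for all $\a$.

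The incidence argument in the next lemma appears, for real configurations, in de Borbon and Veselov \cite[Proposition 6.6]{dBV}. Over $\C$ we use Hirzebruch's inequality in place of Melchior's.

\begin{lem}\label{fixed}
Let $n\ge3$. A cocycle such that $B_\a|_{H_\a}=0$ and $\tr B_\a=0$ for all $\a$ is zero.
\end{lem}

\begin{proof}
We have $B_\a=m_\a\otimes\a$ with $m_\a\in H_\a$. Apply (\ref{lin}) to $x\in H_\a$. Since $A_P$ preserves $H_\a$, we get $A_\a B_Px=0$. Thus $B_P$ preserves $H_\a$ for every $\a\in\A_P$.

If $\A_P=\{\a,\b\}$, this says that $m_\a,m_\b\in P$. If $P$ is multiple, then $B_P$ induces on the plane $V/P$ a traceless operator with three invariant lines, which must be zero. In both cases
$$\sum_{\a\in\A_P}\bar m_\a\otimes\a=0\quad\text{in }\End(V/P).$$
An area form on $V/P$ identifies $\bar m_\a\otimes\a$ with a multiple of $\a^2$. The squares of three non-proportional binary linear forms are independent. Hence:
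\begin{itemize}
\item[($*$)] if $m_\a\notin P$ for at most three $\a\in\A_P$, then $m_\a\in P$ for all $\a\in\A_P$.
\end{itemize}

Let $L$ be an irreducible flat of codimension three. View $\A_L$ as a line arrangement in $\PP(V/L)$, and let $S$ be the set of its lines with $m_\a\notin L$. Call a vertex of $\A_L$ {\it thin} if it lies on at most three lines of $S$. By ($*$), a thin vertex on a line $\a\in S$ is the point determined by $m_\a$. So each line of $S$ has at most one thin vertex. We claim that $S$ is empty.

If $|S|=1$, then all vertices on that line are thin, and there are at least two of them.

Suppose that $|S|\geq2$ and that the lines of $S$ pass through a point $o$. By irreducibility two lines of $\A_L$ miss $o$. Their common point lies on at most one line of $S$, so they cut another line of $S$ in two thin vertices.

If all but one of the lines of $S$ are concurrent, the remaining line has at least two thin vertices.

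In all other cases Hirzebruch's inequality \cite{H} gives $t_2+t_3\geq|S|$, where $t_k$ is the number of $k$-fold points of $S$. Then $2t_2+3t_3>|S|$, so again some line of $S$ has two thin vertices. This proves the claim.

Now let $P\subset H_\a$ be multiple. By Lemma \ref{basic}(ii) there is $\b\notin\A_P$ such that $\b^\vee$ is not orthogonal to some normal from $\A_P$. The flat $L=P\cap H_\b$ then lies in two different multiple flats, so it is irreducible. Hence $m_\a\in L\subset P$. Thus $m_\a$ lies in every $P\subset H_\a$, and so $m_\a=0$.
\end{proof}

\begin{lem}\label{comm}
Let $n\geq 3$. Every class in $\mathcal H(\rho_\kappa)$ is represented by a cocycle of the form $[\theta,\Phi]$, where
\begin{equation}\label{Phi}
\Phi(x)=\sum_{\a\in\A}\frac{v_\a(x)}{\a(x)}A_\a,\qquad v_\a\in V^*.
\end{equation}
\end{lem}

\begin{proof}
Let $\omega$ represent the class. Since $B_\a\in[A_\a,\End V]$, there are $v_\a\in V^*$ such that
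\begin{equation}\label{v}
B_\a x=v_\a(x)\a^\vee,\qquad x\in H_\a .
\end{equation}
Define $\Phi$ by (\ref{Phi}) and put $\eta=[\theta,\Phi]$.

We first show that $\eta$ is a cocycle. If $P$ is multiple, then applying (\ref{lin}) to $x\in P$ gives $a_Pv_\a(x)=\a(B_Px)$. So there is $g_P\in\End V$, namely $B_P/a_P$, such that
$$
v_\a=\a\circ g_P+w_\a,\qquad w_\a|_P=0,\qquad \a\in\A_P .
$$
For a double flat such a $g_P$ exists trivially.

Let $\theta_P$ and $\Phi_P$ be the parts of $\theta$ and $\Phi$ with $\a\in\A_P$, so that $\eta=\sum_P[\theta_P,\Phi_P]$. The terms $\a\circ g_P$ contribute to $\Phi_P(x)$ the value of $\theta_P$ on the vector $g_Px$. This value commutes with $\theta_P$, because $\theta_P\wedge\theta_P=0$. Therefore
$$
[\theta_P,\Phi_P]=\sum_{\a\neq\b\in\A_P}[A_\a,A_\b]\,\frac{w_\b}{\b}\,\frac{d\a}{\a}.
$$
This is a homogeneous form on $V/P$ with simple poles, and by (\ref{hol}) it vanishes on the Euler field. So it comes from a form on $\PP(V/P)$ with simple poles, and is a combination of the $d\a/\a$ with constant coefficients. Hence
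$$\eta=\sum_{\a\in\A} C_\a\frac{d\a}{\a}$$
with constant traceless $C_\a$ of sum zero. Finally, $\theta\wedge\eta+\eta\wedge\theta=[\theta\wedge\theta,\Phi]=0$.

Now apply $\eta$ to the position vector $x$. Since $\sum A_\a=Id$, we have $\theta x=dx$. Also $\Phi x=Nx$, where $N=\sum\a^\vee\otimes v_\a$. So $\eta x=\theta Nx-\Phi\,dx$. Evaluate this on a vector $e$ with $\a(e)=1$ and take the polar part along $H_\a$. Using (\ref{v}) we get
$$
C_\a x=A_\a Nx-v_\a(x)\a^\vee=[A_\a,N]x-B_\a x,\qquad x\in H_\a .
$$
Thus the cocycle $\omega+\eta-[\theta,N]$ satisfies the assumptions of Lemma \ref{fixed}, and is zero. So $\omega$ is cohomologous to $[\theta,-\Phi]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
The space $\mathcal H(\rho_\kappa)$ is the intersection cohomology $IH^1(\PP(V),\mathcal E)$ (cf. \cite[Section 2]{EG}). The local system $\mathcal E$ is semisimple and is self-dual under the trace form. The hard Lefschetz theorem for semisimple perverse sheaves, due to Mochizuki \cite{M2}, says that multiplication by the $(n-2)$-nd power of the hyperplane class is an isomorphism $IH^1\to IH^{2n-3}$. By Poincar\'e duality, the pairing on $\mathcal H(\rho_\kappa)$ given by restriction to a generic projective line, followed by the cup product, is therefore non-degenerate.

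It remains to show that this pairing is zero. The computation is the usual one for the commutativity of the Schlesinger flows.

Choose a coordinate $z$ on the line such that it meets $H_\a$ at a finite point $z_\a$. Then $\theta=\Theta\,dz$ with $\Theta=\sum A_\a/(z-z_\a)$, up to a scalar form which plays no role in commutators. Take two cocycles $\omega=[\theta,\Phi]$ and $\omega'=[\theta,\Phi']$ as in Lemma \ref{comm}. Their cup product is a non-zero constant times
$$\sum_\a\Res_{z_\a}\tr(f_\a\omega'),$$
where $f_\a$ is a holomorphic solution of $df_\a-\kappa[\theta,f_\a]=\omega$ near $z_\a$.

There is a constant $t_\a$ such that $\Psi_\a=\Phi-t_\a\Theta$ is regular at $z_\a$, and we have $\omega=[\theta,\Psi_\a]$. By non-resonance $f_\a$ can be chosen with $f_\a(z_\a)=-\kappa^{-1}\Psi_\a(z_\a)$. The form $\omega'$ has simple poles and $\tr(\Theta\,\omega')=\tr(\Theta[\Theta,\Phi'])\,dz=0$. Hence
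$$
\sum_\a\Res_{z_\a}\tr(f_\a\omega')=-\kappa^{-1}\sum_\a\Res_{z_\a}\tr(\Phi\,\omega').
$$
The rational form $\tr(\Phi\,\omega')$ has no other poles, so this sum is zero.
\end{proof}

\section{Integrality of the monodromy}

We will use two known theorems.

The first is due to Ritt \cite{R}. An entire function which satisfies a non-trivial algebraic equation whose coefficients are exponential sums $\sum c_je^{\lambda_j\kappa}$ is itself an exponential sum.

The second is due to Esnault and Groechenig \cite[Theorem 1.1]{EG}. Consider an irreducible cohomologically rigid local system on a smooth quasi-projective variety, with determinant of finite order and quasi-unipotent local monodromy at infinity. Then it is integral, and in particular its traces are algebraic integers.

\begin{thm}\label{laurent}
Let $\A$ be an irreducible regular Dunkl system of rank $n\ge3$. There are a finitely generated subgroup $\Gamma\subset\sum\Q a_\a$ and a number field with ring of integers $\mathcal O$ such that for all $\gamma\in\pi$ and $\kappa\in\C$
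\begin{equation}\label{trace}
\tr\rho_\kappa(\gamma)=\sum_{\lambda\in\Gamma}c_\lambda(\gamma)e^{2\pi i\kappa\lambda},\qquad c_\lambda(\gamma)\in\mathcal O,
\end{equation}
the sum being finite.

If the weights are rational, then $\Gamma=\frac1M\Z$, and after enlarging the field there is a representation
$$\pi\to GL_n(\mathcal O[q,q^{-1}])$$
whose specialisation at $q=e^{2\pi i\kappa/M}$ has the same semisimplification as $\rho_\kappa$, for every $\kappa$.
\end{thm}

\begin{proof}
Let $X$ be the variety of semisimple $n$-dimensional representations of $\pi$ up to conjugation. Let $X'\subset X$ be the closed subset where $\rho(\gamma_\a)-1$ has rank at most one for all $\a$. Consider the map
$$\delta:X'\to(\C^*)^{\A},\qquad \rho\mapsto(\det\rho(\gamma_\a)).$$
For generic $\kappa$, the representations in the fibre of $\delta$ through $\rho_\kappa$ have the same conjugacy classes of meridians as $\rho_\kappa$. By Theorem \ref{rigid}, $\rho_\kappa$ is an isolated point of this fibre. Hence $\delta$ is generically finite on the Zariski closure of the curve $\kappa\mapsto\rho_\kappa$, which is an irreducible variety.

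It follows that each entire function $\tr\rho_\kappa(\gamma)$ is algebraic over the field generated by the $e^{2\pi i\kappa a_\a}$. By Ritt's theorem it is an exponential sum. Its frequencies $\lambda$ lie in $\sum\Q a_\a$, because exponentials with $\Q$-independent frequencies are algebraically independent. The $\Q$-algebra of trace functions on $X$ is finitely generated. So all the frequencies lie in one finitely generated group $\Gamma$, which we may take to contain all the $a_L$. This proves (\ref{trace}) with complex coefficients.

Formula (\ref{trace}) defines a morphism from the torus $T=\operatorname{Hom}(\Gamma,\C^*)$ to $X'$, with traces $t_\gamma(\tau)=\sum c_\lambda(\gamma)\tau(\lambda)$. The points $\tau(\lambda)=e^{2\pi i\kappa\lambda}$ with generic $\kappa$ are Zariski dense in $T$. Irreducibility and the vanishing of $\mathcal H$ are constructible conditions, so they hold on a non-empty Zariski open set $T^\circ$.

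By (M1) and density, the eigenvalues of the loops around the boundary components of the compactification $Y\times\PP^1$ of $\Sigma$ have the form $\tau(\lambda)$, $\lambda\in\Gamma$. So the theorem of Esnault and Groechenig applies at every torsion point $\tau\in T^\circ$. Thus $t_\gamma(\tau)$ is an algebraic integer at all such points.

Fix $\gamma$, and let $\ell$ be a prime so large that the frequencies of $t_\gamma$ are distinct modulo $\ell\Gamma$. Let $T[\ell]$ be the $\ell$-torsion subgroup, and choose a torsion point $\tau$ with $\tau\,T[\ell]\subset T^\circ$. For a frequency $\lambda$ of $t_\gamma$,
$$
\sum_{\zeta\in T[\ell]}t_\gamma(\tau\zeta)\,\zeta(\lambda)^{-1}=\ell^{\dim T}c_\lambda(\gamma)\,\tau(\lambda).
$$
Hence $\ell^{\dim T}c_\lambda(\gamma)$ is an algebraic integer. Using two different primes, we see that $c_\lambda(\gamma)$ is an algebraic integer. By finite generation of the algebra of traces, all these numbers lie in one number field.

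Now let the weights be rational. Put $R=\mathcal O[q,q^{-1}]$ and let $K$ be its field of fractions. The generic point of $T$ gives an absolutely irreducible representation $\rho$ with traces in $R$. The $K$-span of $\rho(\pi)$ is a central simple algebra containing the rank one element $\rho(\gamma_\a)-1$. So this algebra is split, and $\rho$ is defined over $K$.

The $R$-span of $\rho(\pi)$ is a finitely generated module, since the trace form is non-degenerate and takes values in $R$ on it. Hence $K^n$ contains a finitely generated invariant $R$-module of rank $n$. Its double dual is invariant, and it is projective because $R$ is regular of dimension two. Projective $R$-modules are extended from $\mathcal O$ by Swan's theorem \cite{Sw}, so they become free after a finite extension of the number field. The resulting matrices have the traces (\ref{trace}), which proves the last claim.
\end{proof}

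For rational weights, Theorem \ref{laurent} shows that $\nabla^{Ms}$ is a pencil with periodic monodromy in the sense of Etingof and Varchenko \cite{EV}. By their results it admits shift operators relating $\kappa$ and $\kappa+M$.

The theorem also bears on the question, raised in \cite{FV}, of when polynomial $\vee$-parallel vector fields exist.

\begin{cor}
An irreducible real $\vee$-system of rank $n\geq3$ with rational weights has a non-zero polynomial $\vee$-parallel vector field of degree $\kappa$ for every positive multiple $\kappa$ of $M$.
\end{cor}

\begin{proof}
For such $\kappa$ the traces of $\rho_\kappa$ equal those of the trivial representation $\rho_0$. So there is a non-zero single-valued flat section. Its order along $H_\a$ is an eigenvalue of $\kappa A_\a$, and is therefore non-negative. Hence the section is holomorphic on $V$. It is homogeneous of degree $\kappa$, because $\sum A_\a=Id$.
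\end{proof}

By \cite{FV} these fields are both gradient and logarithmic.

\section{Hodge structures and abelian integrals}

By a {\it variation} we mean a polarised complex variation of Hodge structure. This is a flat bundle with a flat Hermitian form and an orthogonal decomposition $\bigoplus E^p$ satisfying two conditions. The form is definite of sign $(-1)^p$ on $E^p$. The subbundles $F^p=\bigoplus_{i\ge p}E^i$ are holomorphic, with $\nabla F^p\subset F^{p-1}\otimes\Omega^1$.

The {\it types} of a variation are the $p$ with $E^p\ne0$. Its {\it level} is the difference between the largest and the smallest type. The types of an irreducible variation are consecutive, since a gap would give a flat subbundle $F^p$. We need three standard facts about variations on smooth quasi-projective varieties.

\begin{itemize}
\item[(H1)] An irreducible cohomologically rigid local system whose determinant and local monodromies at infinity have finite order underlies a variation. This is due to Simpson \cite[Lemma 4.5]{S} in the projective case, and follows from Mochizuki \cite[Chapter 10]{M1} in general: the $\C^*$-action on Higgs bundles preserves such local monodromy, so it fixes a rigid point.
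\item[(H2)] The monodromy of a variation is semisimple, and its irreducible constituents carry variations of no greater level (Deligne \cite[1.12, 1.13]{D2}).
\item[(H3)] If the local monodromies along a normal crossing boundary are finite, then the variation extends across the boundary on a ramified covering which trivialises them (Griffiths \cite[Section 9]{G}).
\end{itemize}

In the situation of (H3) we get a limit Hodge decomposition at each boundary point. It has the same Hodge numbers as the variation and is preserved by the local monodromy. Along a boundary component, the eigenspaces of the monodromy around that component are again variations, up to a twist by a character of finite order.

For $\sigma\in\operatorname{Aut}\C$ we write $\sigma\rho$ for the Galois conjugate of $\rho$. Irreducibility, rigidity and the descriptions (M1)--(M3) are compatible with this operation.

\begin{thm}\label{level}
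Let $\A$ be an irreducible regular Dunkl system of rank $n\geq3$ with rational weights, and let $\kappa$ be rational and generic. Then for every $\sigma\in\operatorname{Aut}\C$ the representation $\sigma\rho_\kappa$ underlies a variation of level at most one.
\end{thm}

\begin{proof}
By (M1) all local monodromies have finite order. So a variation exists by Theorem \ref{rigid} and (H1). We show by induction on $n\geq2$ that every variation on $\sigma\rho_\kappa$ has level at most one. For $n=2$ this holds because the types are consecutive.

Let $n\geq3$ and suppose that the level is at least two. Along $H_\a$ the limit variation splits into the non-trivial eigenline of $\gamma_\a$, of some type $p_\a$, and the invariant part. By (M2) the invariant part is the conjugate of the local system of the restriction. It is irreducible, and by induction it has level at most one.

It follows that our variation has exactly three types, which we may take to be $0,1,2$, and that for every $\a$
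\begin{equation}\label{types}
p_\a\in\{0,2\},\qquad \operatorname{rank}E^{p_\a}=1 .
\end{equation}

Suppose first that $n\geq4$. At a double flat with $\A_P=\{\a,\b\}$, the eigenlines of $\gamma_\a$ and $\gamma_\b$ are distinct by (M1). Both are Hodge substructures of the same limit. So $p_\a\neq p_\b$ by (\ref{types}).

At a multiple flat $P$, blow up the origin of a transversal plane. By (M3), the non-trivial eigenspace of $\gamma_P$ gives an irreducible variation of rank two on the punctured exceptional curve. At the puncture corresponding to $\a\in\A_P$, its limit contains the eigenline of $\gamma_\a$. So the types $p_\a$, $\a\in\A_P$, differ by at most one. By (\ref{types}) they are all equal.

Kelly's theorem \cite{Kelly} says that for any finite set of points in a complex projective space, not contained in a plane, there is a line through exactly two of them. Since $n\ge4$, the system $\A$ therefore has a double flat, so both values $0$ and $2$ occur among the $p_\a$. Any two covectors with different types define a double flat, so their normals are orthogonal. This contradicts Lemma \ref{basic}(ii).

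Now let $n=3$, so that all the $E^p$ are line bundles. The following argument is in the spirit of the treatment of such variations in \cite{LS}. Fix $\a$. Passing to the dual variation if necessary, we may assume that $p_\a=2$.

After a twist by a character of finite order the variation descends to $U$. By (H3) and Kawamata's covering lemma \cite{Kaw}, it extends to a smooth projective surface $Z$ which is finite over $Y$. Locally the Higgs fields $E^2\to E^1$ and $E^1\to E^0$ are given by holomorphic one-forms $\varphi_2$ and $\varphi_1$, with $\varphi_1\wedge\varphi_2=0$. By irreducibility neither of them vanishes identically.

By Griffiths' curvature formula, the classes $x_2=c_1(E^2)$ and $x_1=-c_1(E^0)$ are represented locally by positive multiples of $i\varphi_2\wedge\bar\varphi_2$ and $i\varphi_1\wedge\bar\varphi_1$. Hence they are non-zero and
$$x_1^2=x_1x_2=x_2^2=0.$$
By the Hodge index theorem $x_1$ and $x_2$ are proportional.

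Let $C\subset Z$ be an irreducible curve mapping onto the line $\PP(H_\a)$. On $C$ the bundle $E^2$ is the flat eigenline of $\gamma_\a$, so $x_2\cdot C=0$. On the other hand $\varphi_1|_C\neq0$, since otherwise the local system of the restriction to $H_\a$ would be reducible. So $x_1\cdot C>0$, a contradiction.
\end{proof}

To reach the non-generic values of $\kappa$ we use a compactness argument going back to Deligne \cite{D2}.

\begin{lem}\label{limit}
Suppose that representations $\rho_j$ of $\pi$ underlie variations of level at most one, and that their traces converge to those of a semisimple representation $\rho$. Then $\rho$ underlies a variation of level at most one.
\end{lem}

\begin{proof}
We may assume that the Hodge numbers $(r,s)$ do not depend on $j$. Such a variation is the same as a representation in $U(r,s)$ together with an equivariant holomorphic map $f_j$ from the universal cover of $\Sigma$ to the bounded symmetric domain $D$ of $U(r,s)$. After conjugation, all the $f_j$ send a base point $x_0$ to the origin of $D$.

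Holomorphic maps do not increase the Kobayashi distance, which is complete on $D$. So for each $\gamma$ the points $f_j(\gamma x_0)$ stay in a compact subset of $D$. Since $U(r,s)$ acts properly on $D$, the sequence $\rho_j(\gamma)$ is bounded.

By Montel's theorem, a subsequence of $(\rho_j,f_j)$ converges to a representation $\rho'$ with an equivariant holomorphic map to $D$. By (H2), $\rho'$ is semisimple. It has the same traces as $\rho$, so $\rho'\cong\rho$.
\end{proof}

\begin{thm}\label{main}
Let $\A$ be an irreducible regular Dunkl system of rank $n\geq3$, for example an irreducible real $\vee$-system of such rank. Suppose that $\kappa a_\a\in\Q$ for all $\a$. Then there is an abelian scheme $f:\mathcal X\to\Sigma$ such that the semisimplification of $\rho_\kappa$ is a direct summand of $R^1f_*\C$.
\end{thm}

\begin{proof}
We may assume that $\kappa\ne0$. Since $\sum a_\a=n$, both $\kappa$ and the weights are then rational. Let $\rho^q$, $q\in\C^*$, be the family of Theorem \ref{laurent}. For $\sigma\in\operatorname{Aut}\C$, let $\rho^{\sigma,q}$ be the family obtained by applying $\sigma$ to its coefficients. Then $\rho^{\sigma,\sigma(q)}=\sigma\rho^q$.

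All but finitely many roots of unity have the form $e^{2\pi i\kappa'/M}$ with $\kappa'$ rational and generic. By Theorem \ref{level}, $\rho^{\sigma,q}$ therefore underlies a variation of level at most one for all but finitely many roots of unity $q$. By Lemma \ref{limit}, the semisimplification of $\rho^{\sigma,q}$ does so whenever $|q|=1$.

Let $\tau$ be an irreducible constituent of $\rho_\kappa$. By the above and (H2), all Galois conjugates of $\tau$ underlie variations of level at most one. By Theorem \ref{laurent} the traces of $\tau$ are algebraic integers, and they generate a number field $K_0$. It suffices to treat each $\tau$ separately, and we may assume that $\tau$ is non-trivial. The rest is a standard construction (cf. \cite{CS,LS}).

Every conjugate of $\tau$ preserves a non-degenerate Hermitian form. So the traces of $\gamma$ and $\gamma^{-1}$ are complex conjugate in every embedding of $K_0$. Hence $F=K_0(i)$ is a CM field.

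Some $\tau(\gamma_\a)-1$ has rank one, so $\tau$ is defined over $F$, as in the proof of Theorem \ref{laurent}. It preserves a lattice $\Lambda$ over the integers of $F$, and a non-degenerate $F$-valued Hermitian form $h$. We have
$$\Lambda\otimes_\Z\C=\bigoplus_{\sigma:F\to\C}\sigma\tau .$$

From each pair of complex conjugate embeddings choose one, $\sigma$. Give $\sigma\tau$ a variation with Hodge types among $(1,0)$ and $(0,1)$, and give $\bar\sigma\tau$ the complex conjugate one. This makes $\Lambda$ an integral variation of Hodge structure of weight one.

By irreducibility, $\sigma h$ is a real multiple of the polarisation of $\sigma\tau$. Choose a totally imaginary $\xi\in F$ for which the numbers $\operatorname{Im}\sigma(\xi)$ have the signs that compensate for these multiples. Then the skew form $\operatorname{Tr}_{F/\Q}(\xi h)$ polarises $\Lambda$.

By \cite[4.4.3]{D1}, a polarisable integral variation with Hodge types $(1,0)$ and $(0,1)$ on a smooth variety is $R^1f_*\Z$ for an abelian scheme $f$. Since $\tau$ is a summand of $\Lambda\otimes\C$, the theorem follows.
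\end{proof}

Suppose in addition that $\rho_\kappa$ is irreducible. Both $\nabla^\kappa$ and the Gauss--Manin connection of $\mathcal X$ have regular singularities, so the first is an algebraic direct summand of the second. Thus there are algebraic classes $\omega_1,\dots,\omega_n$ in the relative de Rham cohomology of $\mathcal X$ such that the $\vee$-parallel vector fields are exactly
$$
\psi(x)=\Big(\int_c\omega_1,\dots,\int_c\omega_n\Big),
$$
where $c$ runs over the flat families of complex $1$-cycles on the fibres $\mathcal X_x$. For $A_n(c)$ the Pochhammer integrals give such a formula explicitly, on the Jacobians of cyclic coverings of the line.

\section{Concluding remarks}

We have seen that in rank at least three the $\vee$-conditions, which are purely linear algebraic, force a regular $\vee$-connection with rational exponents to come from algebraic geometry. Since no list of examples was used, the results constrain any systems that remain to be found.

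For instance, expanding $\tr\prod_{j=1}^k(\rho_\kappa(\gamma_{\a_j})-1)$ at $\kappa=0$ and using Theorem \ref{laurent} gives
$$
\a_1(\a_2^\vee)\,\a_2(\a_3^\vee)\cdots\a_k(\a_1^\vee)=\frac1{k!}\sum_\lambda c_\lambda\lambda^k
$$
for some algebraic integers $c_\lambda$ and $\lambda\in\Gamma$. One may hope that such relations will help with the classification, and with the freeness conjecture of \cite{FV}.

Several questions remain. Our construction of the abelian scheme is not explicit, and it depends on $\kappa$. It would be good to have a single Euler type integral valid for all $\kappa$, as for the classical series.

Regularity was used in the proof of Lemma \ref{comm} and in the induction for Theorem \ref{level}. We do not know whether every irreducible complex $\vee$-system is a limit of regular ones.

Finally, Theorem \ref{laurent} attaches an analogue of the Gassner representation to each irreducible regular $\vee$-system of rank at least three. As for the Gassner representation itself, it is natural to ask when it is faithful.

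\end{document}
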